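\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PS}{\mathbf{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}

\title{Non-disjointness and finite self-joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lema\'nczyk, Parreau and Thouvenot, if two ergodic automorphisms are not disjoint, then each of them has a common factor with an infinite self-joining of the other. We prove that finite self-joinings are not enough: there are two non-disjoint mixing automorphisms, neither of which has a common factor with a finite self-joining of the other. Passing to infinite Cartesian powers, and then to a distal extension on one side, still creates no common factor. The examples are Poisson suspensions.
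\end{abstract}

\maketitle

\section{Introduction}

Furstenberg~\cite{Fur67} proposed two ways of saying that probability preserving systems are relatively prime:
\begin{itemize}
\item they \emph{have no common factor} if the one-point system is the only system which is a factor of both;
\item they are \emph{disjoint} if the product measure is their only joining.
\end{itemize}
The second property implies the first, and he asked about the converse. It fails, as Rudolph showed~\cite{Rud79}. What survives of it is a fundamental theorem of Lema\'nczyk, Parreau and Thouvenot~\cite{LPT}: if two ergodic automorphisms $S_1$ and $S_2$ are not disjoint, then $S_2$ has a common factor with a self-joining of countably many copies of $S_1$. The proof applies a law of large numbers to conditionally independent copies of $S_1$, and so it leaves open whether finitely many suitably coupled copies would always do.

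In this paper, we answer this question in the negative. We construct two mixing automorphisms which are not disjoint, and such that neither has a common factor with any self-joining of finitely many copies of the other (Theorem~\ref{theo:main}).

\subsubsection*{Notations}
Measure spaces are standard and $\sigma$-finite, transformations are invertible, and $L^2$ spaces are real. An \emph{automorphism} is a probability preserving transformation. Common factors are understood to be non-trivial. A \emph{self-joining of order $d$} of $S$ is a joining of $d$ copies of $S$, viewed as a dynamical system; it is \emph{finite} if $d<\infty$. We write $S^{\times\NN}$ for the direct product of countably many copies of $S$.

\subsection{Counterexamples to Furstenberg's question}

Rudolph's counterexample consists of an automorphism with minimal self-joinings and its symmetric square. Glasner and Weiss~\cite{GW83} found another one among horocycle flows. Parreau and Roy~\cite{PR} obtained non-disjoint, non-isomorphic prime systems by varying the intensity of a Poisson suspension. Janvresse, Roy and de la Rue~\cite{JRR} proved that, over a suitable base, none of these suspensions is even a factor of a distal extension of another, which settled a question of Lema\'nczyk. Further questions on disjointness, common factors and Cartesian powers are collected in the recent preprint~\cite{Lack}. For the role of countable self-joinings in the theory of characteristic classes, see~\cite{ADKL}.

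In Rudolph's example and in the Poisson examples, one of the two systems is a factor of a self-joining of order~$2$ of the other. This is clear for the symmetric square. In the Poisson case, couple two processes of the larger intensity so that they share a part of the smaller intensity, and keep their common points. We know of no earlier example in which infinitely many copies are needed, even in one direction.

\subsection{Poisson suspensions and Poisson joinings}

Let $T$ preserve a continuous measure $m$ on a space $Z$, and set $Uf:=f\circ T$. The \emph{Poisson suspension} $T_*$ acts on the Poisson point process $\xi$ of intensity $m$ by moving each point with $T$. Denote by $\D$ the space of bounded functions which vanish outside a set of finite measure. For $f\in\D$, the \emph{exponential vector}
\[
\E(f):=e^{-\int f\,dm}\prod_{z\in\xi}\bigl(1+f(z)\bigr)
\]
has moments of all orders, and for $f,g\in\D$ we have
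\begin{equation}\label{eq:exp}
\E(f)\E(g)=e^{\langle f,g\rangle}\E(f+g+fg),\qquad
\langle\E(f),\E(g)\rangle=e^{\langle f,g\rangle}.
\end{equation}
By the second formula, $\E$ extends to $L^2(m)$ and is uniformly continuous on bounded sets. Moreover $\E(f)\circ T_*=\E(Uf)$. The exponential vectors span a dense subspace, and $\E(f)\mapsto(f^{\otimes p}/\sqrt{p!})_{p\ge0}$ identifies the $L^2$ space of the suspension with the symmetric Fock space of $L^2(m)$ (see~\cite{LP}, Chapter~18).

It follows that $\E(f_k)\to\E(f)$ weakly whenever $f_k\to f$ weakly. In particular $T_*$ is mixing if $T$ is of \emph{zero type}, that is, if $U^k\to0$ weakly.

An equivariant measure preserving map $\pi$, from an invariant subset $Z_0\subset Z$ to another system, gives a factor map $\xi\mapsto\pi_*(\xi|_{Z_0})$ between the suspensions. Factors of this form are called \emph{Poisson factors}.

\begin{definition}\label{def:poisson}
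A \emph{sub-joining} of $(Z,m,T)$ and $(Z',m',T')$ is a $T\times T'$-invariant measure $\rho$ whose marginals satisfy $\rho^{(1)}\le m$ and $\rho^{(2)}\le m'$. The suspension over the disjoint union
\[
(Z\times Z',\rho)\sqcup(Z,m-\rho^{(1)})\sqcup(Z',m'-\rho^{(2)})
\]
then has both $T_*$ and $T'_*$ as Poisson factors. The joint law of these two factors is the \emph{Poisson joining} associated with $\rho$.
\end{definition}

These joinings were introduced in~\cite{DFLP} and~\cite{Roy}. Any joining of $T_*$ and $T'_*$ is determined by the functional
\[
\Psi(f,g):=\EE\bigl[\E(f)(\xi)\,\E(g)(\xi')\bigr],\qquad f\in L^2(m),\ g\in L^2(m'),
\]
where $\xi,\xi'$ are the two point processes. By~\eqref{eq:exp}, applied on the disjoint union, the Poisson joining associated with $\rho$ is the one for which
\begin{equation}\label{eq:poissonjoining}
\Psi(f,g)=\exp\int f(z)g(z')\,d\rho(z,z').
\end{equation}

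\subsection{Roadmap of the paper}

We first move the problem from $\ZZ$ to a locally finite group $\Gamma$, whose actions are easier to design. In Section~\ref{sec:towers}, we attach to each measure preserving $\Gamma$-space $W$ a transformation of zero type, which is a skew product with fiber $W$ over a fixed rank one map. We show that all sub-joinings of two such transformations come from $\Gamma$-invariant measures on the product of the fibers (Proposition~\ref{prop:subjoining}). The use of widely separated columns to control joinings and weak limits in infinite measure follows Ryzhikov and Thouvenot~\cite{RT} and Ryzhikov~\cite{Ryz}.

In Section~\ref{sec:getting}, we prove that every ergodic joining of the corresponding suspensions is a Poisson joining (Theorem~\ref{theo:poisson}). A result of this kind was obtained in~\cite{JRR}, for one ergodic base whose self-joinings are built from its powers. We need it for bases which are not ergodic and have many joinings. As in~\cite{JRR}, the ergodic theorem is used to factorize expectations. Here it yields a functional equation for $\Psi$.

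Section~\ref{sec:hiding} contains the example. It consists of two $\Gamma$-spaces of infinite measure, which record the same arrays of random signs, each with a small part hidden. Since little is hidden, the two spaces have a non-zero sub-joining. But finitely many records of the first kind always miss a common sign in every large array, and a record of the second kind has too many symmetries to tell this sign from the others (Proposition~\ref{prop:nocommon}).

The main theorem is deduced in Section~\ref{sec:results}.

\section{General results about towers over $\Gamma$-spaces}
\label{sec:towers}

In this section and the next, $\Gamma$ is the union of an increasing sequence $(\Lambda_n)_{n\ge0}$ of finite groups. A \emph{$\Gamma$-space} $(W,\nu)$ is a standard Borel space with a Borel action of $\Gamma$ and an invariant $\sigma$-finite measure. No ergodicity is assumed.

\subsection{Cutting and stacking}

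Each stage $n\ge0$ has a number of columns $r_n\ge3$ and a parameter $k_n\ge0$, and each of its columns carries a label in $\Lambda_n$. A \emph{$(k,r)$-block} is a run of $4^r$ consecutive stages with $r_n=r$, $k_n=k$ and all labels equal to the identity. For $r=3,4,\dots$ in turn, we schedule
\begin{itemize}
\item one $(k,r)$-block for each $k=0,\dots,r$;
\item then one \emph{uniform stage} $n$, with $k_n=0$ and $r_n=r\,\#\Lambda_n$, at which each element of $\Lambda_n$ labels exactly $r$ columns.
\end{itemize}
Thus $r_n\to\infty$, and a label which occurs at some stage occurs there at least three times.

Set $h_0:=1$, $L_n:=10(h_n+k_n)$, $h_{n+1}:=10^{r_n}L_n$, and place the $r_n$ columns at the heights
\[
C_n:=\{2L_n,\ 3L_n,\ 4L_n-k_n\}\cup\{10^iL_n:\ 2\le i\le r_n-2\}.
\]
We denote by $\gamma_n(c)$ the label of $c\in C_n$. The intervals $c+[0,h_n)$, $c\in C_n$, are disjoint and contained in $[2L_n,h_{n+1}-2L_n)$.

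\begin{lemma}\label{lemma:separation}
Let $\tau\in\ZZ$, and consider the pairs $(c,c')\in C_n^2$ with $|c'-c-\tau|<h_n$. Either all of them satisfy $c=c'$, or none does and there are at most two of them. In both cases $c$ determines $c'$.
\end{lemma}

\begin{proof}
Up to the correction $k_n$, the elements of $C_n$ are the numbers $\alpha L_n$ with $\alpha$ in $\{2,3,4,100,1000,\dots\}$. For a pair as in the statement, $|(\alpha'-\alpha)L_n-\tau|<L_n/10$, so $\tau$ determines $\alpha'-\alpha$. The differences $\pm1$ occur twice in this set, and any other non-zero difference occurs at most once.
\end{proof}

Let $X_n:=\{0,\dots,h_n-1\}\times\prod_{i\ge n}C_i$. We give each level of $X_n$ the mass $1/(r_0\cdots r_{n-1})$, with independent uniform coordinates in the sets $C_i$. For a $\Gamma$-space $(W,\nu)$, let $Z_n(W):=X_n\times W$ carry the product measure. The map
\[
(t,c_n,c_{n+1},\dots;w)\longmapsto\bigl(t+c_n,c_{n+1},\dots;\gamma_n(c_n)w\bigr)
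\]
is a measure preserving embedding of $Z_n(W)$ in $Z_{n+1}(W)$. We denote the increasing union by $Z(W)$, and its measure by $m_\nu$.

A point of $Z_n(W)$ thus has a height $t_n$, digits $c_i$ ($i\ge n$) and a fiber coordinate $w_n$, with
\[
t_{n+1}=t_n+c_n,\qquad w_{n+1}=\gamma_n(c_n)w_n.
\]
Let $T$ be the transformation which, for all large $n$, adds $1$ to $t_n$ and changes neither $w_n$ nor the digits $c_i$, $i\ge n$. It is invertible and preserves $m_\nu$. We use the letters $T$ and $U$ for every $W$. Note that the Borel space $Z(W)$ and the map $T$ do not depend on $\nu$.

\begin{definition}
We denote by $\PS(W)$ the Poisson suspension over $(Z(W),m_\nu,T)$.
\end{definition}

If $\NN$ carries the counting measure and the trivial action, then $\PS(W\times\NN)=\PS(W)^{\times\NN}$.

\subsection{Powers of the Koopman operator}

A \emph{window} is a set of the form $B=X_{n_0}\times F\subset Z_{n_0}(W)$ with $\nu(F)<\infty$.

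\begin{lemma}\label{lemma:mixing}
The transformation $T$ is of zero type. Hence $\PS(W)$ is mixing.
\end{lemma}

\begin{proof}
It is enough to show that $m_\nu(B\cap T^{-u}B)\to0$ as $u\to\infty$ for each window $B$. Suppose that $z,T^uz\in B$ and $u\ge h_{n_0}$. The digits of these two points differ for finitely many indices, and for at least one. Let $n$ be the last one, and let $c\ne c'$ be the two digits. Then $|c'-c-u|<h_n$ and $h_n\le u<h_{n+1}$. So $u$ determines $n$, and Lemma~\ref{lemma:separation} leaves at most two values for $c$. Hence $m_\nu(B\cap T^{-u}B)\le2m_\nu(B)/r_n$.
\end{proof}

Let $H_n\subset L^2(m_\nu)$ be the space of functions which vanish outside $Z_n(W)$ and depend only on $(t_n,w_n)$. These spaces increase, and their union is dense.

\begin{lemma}\label{lemma:average}
Let $k\ge0$ and $f\in\bigcup_nH_n$. If $r$ is large enough and $\mathcal B$ is the $(k,r)$-block, then for all $p\ge0$ and both signs,
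\[
\Bigl\|4^{-r}\sum_{n\in\mathcal B}(U^{\pm L_n}f)^{\otimes p}-r^{-p}(f+U^{\pm k}f)^{\otimes p}\Bigr\|\le2^{-r}\|f\|^p.
\]
\end{lemma}

\begin{proof}
For large $r$, every $n\in\mathcal B$ satisfies $f\in H_{n-1}$ and $k\le2L_{n-1}$. Write $f=\varphi(t_n,w_n)$, where $\varphi(t,\cdot)=0$ for $t\notin[2L_{n-1},h_n-2L_{n-1})$. Then $U^{\pm k}f=\varphi(t_n\pm k,w_n)\in H_n$. As the labels of stage $n$ are trivial,
\[
f_n:=U^{L_n}f=\sum_{c\in C_n}\varphi(t_{n+1}+L_n-c,w_{n+1})\in H_{n+1}.
\]
The orthogonal projection of $f_n$ on $H_n$ is the function on $Z_n(W)$ given by
\[
\frac1r\sum_{c,c'\in C_n}\varphi(t_n+c'-c+L_n,w_n).
\]
Only $(c,c')=(3L_n,2L_n)$ and $(c,c')=(4L_n-k,3L_n)$ contribute. This projection is therefore $v:=(f+U^kf)/r$, which does not depend on $n$.

Consequently $\langle f_n,v\rangle=\|v\|^2$, and $\langle f_n,f_{n'}\rangle=\langle f_n,v\rangle=\|v\|^2$ for $n<n'$ in $\mathcal B$. The $4^r$ vectors $f_n^{\otimes p}-v^{\otimes p}$ are thus orthogonal, with squared norm $\|f\|^{2p}-\|v\|^{2p}$. This gives the estimate for the sign $+$. For the sign $-$, exchange $c$ and $c'$.
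\end{proof}

\subsection{Describing sub-joinings}

Let $(W,\nu)$ and $(W',\nu')$ be $\Gamma$-spaces. For $j\in\ZZ$, let $\Delta_j$ be the set of pairs $(z,z')\in Z(W)\times Z(W')$ such that
\[
c_n(z')=c_n(z)\quad\text{and}\quad t_n(z')=t_n(z)+j\quad\text{for all large }n.
\]
These sets are $T\times T$-invariant, and $\Delta_j=(\Id\times T^j)\Delta_0$. We identify $(\Delta_0,T\times T)$ with $(Z(W\times W'),T)$, where $\Gamma$ acts diagonally on $W\times W'$.

\begin{lemma}\label{lemma:aligned}
Every sub-joining $\rho$ of $Z(W)$ and $Z(W')$ is concentrated on $\bigcup_j\Delta_j$.
\end{lemma}

\begin{proof}
If the digits of $z$ and $z'$ eventually agree, then $t_n(z')-t_n(z)$ is eventually constant. So we must show that the digits differ only finitely often, $\rho$-almost everywhere. Fix a window $B\subset Z_{n_0}(W)$ and integers $n_1\ge n_0$, $s\ge0$. Let $A$ be the set of pairs in $B\times Z_{n_0}(W')$ whose digits differ for at least $s$ indices in $[n_0,n_1)$. We prove that
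\begin{equation}\label{eq:unaligned}
\rho(A)\le2\,(2/3)^s\,m_\nu(B).
\end{equation}
The lemma follows by letting $n_1$, then $s$, go to infinity, since countably many sets $B\times Z_{n_0}(W')$ cover the product.

Let $G$ be the product, over $n_0\le n<n_1$, of the groups of label preserving permutations of $C_n$. It acts on $B$ by changing digits. For $g\in G$ and $z\in B$, the points $z$ and $gz$ have the same $w_{n_1}$ and the same digits from $n_1$ on. Hence $gz=T^uz$, with $u=t_{n_1}(gz)-t_{n_1}(z)$. The map $(z,z')\mapsto(T^uz,T^uz')$ is a bijection of $B\times Z(W')$ which is piecewise a power of $T\times T$, so it preserves $\rho$. Also $\rho(B\times Z(W'))\le m_\nu(B)$. It is therefore enough to fix $(z,z')$, choose $g$ uniformly in $G$, and show that $(T^uz,T^uz')\in A$ with probability at most $2(2/3)^s$.

The digits $\hat c_n$ of $gz$, $n_0\le n<n_1$, are independent, and each is uniform on a set of at least three elements. Put $\hat t_n:=t_n(gz)$. For $n_0\le n\le n_1$ and $\tau\in\ZZ$, let $\mathcal A(n,\tau,s)$ be the event that
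\[
\hat t_n+\tau=t'+\sum_{n_0\le i<n}c'_i
\]
for some $0\le t'<h_{n_0}$ and some $c'_i\in C_i$, with $c'_i\ne\hat c_i$ for at least $s$ indices.

We claim that $\mathcal A(n,\tau,s)$ has probability at most $(2/3)^s$. This is clear if $n=n_0$ or $s=0$. On $\mathcal A(n+1,\tau,s)$ we have $|c'_n-\hat c_n-\tau|<h_n$, and we apply Lemma~\ref{lemma:separation}. In its first case, $c'_n=\hat c_n$ and $\mathcal A(n,\tau,s)$ holds. In its second case, $\hat c_n$ takes one of at most two values, which has probability at most $2/3$. Each of these values determines $c'_n$, and then $\mathcal A(n,\tau+\hat c_n-c'_n,s-1)$ holds. As $\hat c_n$ is independent of the previous digits, the claim follows by induction.

Finally, $u$ stays in a fixed interval of $h_{n_1}$ integers. The orbit of $z'$ visits $Z_{n_1}(W')$ in disjoint passages from bottom to top, each of length $h_{n_1}$, and this interval meets at most two of them. During one passage, $t_{n_1}(T^uz')-t_{n_1}(T^uz)$ is a constant $\tau$. So the event $(T^uz,T^uz')\in A$ is covered by at most two events $\mathcal A(n_1,\tau,s)$. This proves~\eqref{eq:unaligned}.
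\end{proof}

\begin{prop}\label{prop:subjoining}
Every sub-joining of $Z(W)$ and $Z(W')$ has the form
\[
\rho=\sum_{j\in\ZZ}(\Id\times T^j)_*\,m_{\eta_j},
\]
where the $\eta_j$ are $\Gamma$-invariant measures on $W\times W'$ whose marginals satisfy $\sum_j\eta_j^{(1)}\le\nu$ and $\sum_j\eta_j^{(2)}\le\nu'$.
\end{prop}

\begin{proof}
Fix $j$, and let $\tilde\rho$ be the image of $\rho|_{\Delta_j}$ by $\Id\times T^{-j}$. It is a $T$-invariant measure on $Z(W\times W')$. By invariance, the formula
\[
\zeta_n(A):=r_0\cdots r_{n-1}\ \tilde\rho\bigl(\{z\in Z_n(W\times W'):\ t_n=t,\ w_n\in A\}\bigr)
\]
defines a measure on $W\times W'$ which does not depend on $t\in[0,h_n)$. Splitting a level according to the digit $c_n$, we get
\[
\zeta_n(A)=\frac1{r_n}\sum_{c\in C_n}\zeta_{n+1}\bigl(\gamma_n(c)A\bigr).
\]
If $n$ is a uniform stage, this shows that $\zeta_n$ is $\Lambda_n$-invariant. All earlier labels lie in $\Lambda_n$, so the same formula then gives $\zeta_n=\zeta_{n-1}=\dots=\zeta_0$. There are infinitely many uniform stages. Hence all the $\zeta_n$ are equal to one $\Gamma$-invariant measure $\eta_j$.

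Taking $n=0$ shows that $\eta_j^{(1)}\le\nu$, so $\eta_j$ is $\sigma$-finite. The measures $\tilde\rho$ and $m_{\eta_j}$ agree on the sets used to define the $\zeta_n$. These sets generate the $\sigma$-algebra and are stable under intersection, so $\tilde\rho=m_{\eta_j}$. Lemma~\ref{lemma:aligned} now gives the formula for $\rho$. Its marginals are $\sum_jm_{\eta_j^{(1)}}$ and $\sum_jm_{\eta_j^{(2)}}$, whence the two inequalities.
\end{proof}

\section{Getting Poisson joinings}
\label{sec:getting}

We fix two $\Gamma$-spaces $(W,\nu)$ and $(W',\nu')$, and a joining of $\PS(W)$ and $\PS(W')$ with functional $\Psi$.

\subsection{Joinings respect the chaos decomposition}

The Fock space decomposition gives an absolutely convergent expansion
\[
\Psi(f,g)=\sum_{p,q\ge0}\Psi_{p,q}(f,g),\qquad\Psi_{p,q}(f,g)=\beta_{p,q}(f^{\otimes p},g^{\otimes q}),
\]
where $\beta_{p,q}$ is a bilinear form of norm at most $1/\sqrt{p!\,q!}$. Since the joining is invariant, $\Psi_{p,q}(Uf,Ug)=\Psi_{p,q}(f,g)$.

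\begin{lemma}\label{lemma:chaos}
We have $\Psi_{p,q}=0$ for $p\ne q$. Moreover, for all $k\ge0$ and all $f,g$,
\begin{equation}\label{eq:intertwine}
\Psi(f+U^kf,g)=\Psi(f,g+U^{-k}g).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $f$ and $g$ in the dense spaces $\bigcup_nH_n$. Average the identity $\Psi_{p,q}(U^{L_n}f,g)=\Psi_{p,q}(f,U^{-L_n}g)$ over the $(k,r)$-block. By Lemma~\ref{lemma:average}, for all large $r$,
\[
\bigl|r^{-p}\Psi_{p,q}(f+U^kf,g)-r^{-q}\Psi_{p,q}(f,g+U^{-k}g)\bigr|\le2^{1-r}\|f\|^p\|g\|^q.
\]
For $k=0$, the left-hand side is $|(2/r)^p-(2/r)^q|\,|\Psi_{p,q}(f,g)|$. Letting $r\to\infty$, we get $\Psi_{p,q}(f,g)=0$ if $p\ne q$. For $p=q$ and any $k$, multiply by $r^p$, let $r\to\infty$, and sum over $p$ to obtain~\eqref{eq:intertwine}.
\end{proof}

\subsection{Ergodic implies Poisson}

\begin{theo}\label{theo:poisson}
Every ergodic joining of $\PS(W)$ and $\PS(W')$ is a Poisson joining.
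\end{theo}

\begin{proof}
Let $f,g\in\D$. By~\eqref{eq:intertwine},
\begin{equation}\label{eq:twosides}
\Psi(f+U^kf,\,g+U^kg)=\Psi(f,\,2g+U^kg+U^{-k}g).
\end{equation}
As $T$ is of zero type, $2g+U^kg+U^{-k}g\to2g$ weakly. So the right-hand side tends to $\Psi(f,2g)$ when $k\to\infty$.

We also have $\langle f,U^kf\rangle\to0$ and $\|f\cdot U^kf\|^2=\langle f^2,U^k(f^2)\rangle\to0$. By~\eqref{eq:exp},
\[
\bigl\|\E(f+U^kf)-\E(f)\,\E(U^kf)\bigr\|\to0,
\]
and the same holds for $g$. Let $\Phi:=\E(f)(\xi)\,\E(g)(\xi')$, which is square integrable. The left-hand side of~\eqref{eq:twosides} is then
\[
\EE\bigl[\Phi\cdot\Phi\circ(T_*\times T_*)^k\bigr]+o(1).
\]
By the ergodic theorem, its Ces\`aro limit is $\EE[\Phi]^2$. We have proved that
\[
\Psi(f,2g)=\Psi(f,g)^2.
\]
Set $b:=\Psi_{1,1}$, a bounded invariant bilinear form. By Lemma~\ref{lemma:chaos}, $\Psi(f,tg)=1+t\,b(f,g)+O(t^2)$ as $t\to0$. Therefore
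\begin{equation}\label{eq:expb}
\Psi(f,g)=\lim_{n\to\infty}\Psi(f,2^{-n}g)^{2^n}=\exp b(f,g).
\end{equation}

It remains to see that $b$ comes from a sub-joining. Let $A\subset Z(W)$ and $A'\subset Z(W')$ have finite measure, and put $b_0:=b(\ind A,\ind{A'})$. With $f=(s-1)\ind A$ and $g=(t-1)\ind{A'}$, formula~\eqref{eq:expb} reads
\[
\EE\bigl[s^{\xi(A)}t^{\xi'(A')}\bigr]=\exp\bigl((s-1)m_\nu(A)+(t-1)m_{\nu'}(A')+(s-1)(t-1)b_0\bigr).
\]
For $t\ge0$, the coefficient of $s$ on the left is non-negative. Hence $m_\nu(A)+(t-1)b_0\ge0$ for all $t\ge0$, that is, $0\le b_0\le m_\nu(A)$. By symmetry, $b_0\le m_{\nu'}(A')$.

So $(A,A')\mapsto b(\ind A,\ind{A'})$ is non-negative, and it is countably additive in each variable because $b$ is bounded. The spaces being standard, it extends to a measure $\rho$ on the product. This measure is invariant, and the two upper bounds say that it is a sub-joining. By density, \eqref{eq:expb} is then~\eqref{eq:poissonjoining}.
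\end{proof}

\begin{corollary}\label{cor:structure}
Every ergodic joining of $\PS(W)$ and $\PS(W')$ is obtained by realizing both systems as Poisson factors of some $\PS(\widetilde W)$. The $\Gamma$-space $\widetilde W$ is the disjoint union of $W$, $W'$ and countably many copies of $W\times W'$, each equipped with some invariant measure.
\end{corollary}

\begin{proof}
Let $\rho$ be given by Theorem~\ref{theo:poisson}, and write it as in Proposition~\ref{prop:subjoining}. The disjoint union of Definition~\ref{def:poisson} is then isomorphic to $Z(\widetilde W)$, where
\[
\widetilde W:=\bigsqcup_{j\in\ZZ}(W\times W',\eta_j)\ \sqcup\ \Bigl(W,\nu-\sum_j\eta_j^{(1)}\Bigr)\ \sqcup\ \Bigl(W',\nu'-\sum_j\eta_j^{(2)}\Bigr).\qedhere
\]
\end{proof}

\subsection{Detecting common factors in the fibers}

We will often use the following standard remark. If two ergodic systems share a factor, then they have an \emph{ergodic} joining in which the two copies of this factor coincide: almost any ergodic component of the relatively independent joining will do.

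\begin{prop}\label{prop:detect}
Assume that $\PS(W)$ and $\PS(W')$ have a common factor. Then there exist a $\Gamma$-invariant measure $\eta$ on $W\times W'$, and Borel functions $\varphi$ on $W$ and $\psi$ on $W'$, such that
\[
\varphi(w)=\psi(w')\quad\eta\text{-a.e.},\qquad 0<\int\psi(w')^2\,d\eta(w,w')<\infty.
\]
\end{prop}

\begin{proof}
Take an ergodic joining in which some non-constant bounded function $\Phi$ of $\xi$ is also a function of $\xi'$. By Theorem~\ref{theo:poisson}, it is associated with a sub-joining $\rho$. Define a contraction $V:L^2(m_\nu)\to L^2(m_{\nu'})$ by $\langle Vf,g\rangle:=\int f(z)g(z')\,d\rho$. Let $J$ be the conditional expectation given $\xi'$, acting on functions of $\xi$. Then $J^*J\Phi=\Phi$.

By~\eqref{eq:exp} and~\eqref{eq:poissonjoining}, $J\E(f)=\E(Vf)$ and $J^*\E(g)=\E(V^*g)$. If $V^*V$ had no non-zero fixed vector, the powers of this positive contraction would tend strongly to $0$. Then $(J^*J)^n\E(f)\to1$ for all $f$, so $(J^*J)^n$ would tend to the projection on constants. This is impossible since $\Phi$ is not constant.

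So there is $f\ne0$ with $V^*Vf=f$. With $g:=Vf$, we have $\int f(z)g(z')\,d\rho=\|g\|^2=\|f\|^2$, and
\[
\int\bigl(f(z)-g(z')\bigr)^2d\rho\le\|f\|^2+\|g\|^2-2\|f\|^2=0.
\]
Thus $f(z)=g(z')$ $\rho$-a.e., and $0<\int g(z')^2\,d\rho<\infty$. By Proposition~\ref{prop:subjoining}, there is $j$ such that the same two properties hold for $f$ and $U^jg$ with respect to $m_{\eta_j}$. They still hold on $Z_n(W\times W')=X_n\times W\times W'$ for large $n$, and there $m_{\eta_j}$ is a product measure. By Fubini's theorem, we can take $\eta:=\eta_j$, $\varphi:=f(x,\cdot)$ and $\psi:=(U^jg)(x,\cdot)$ for a suitable $x\in X_n$.
\end{proof}

\section{Two ways of hiding signs}
\label{sec:hiding}

\subsection{A finite model}

Let $\ell\ge1$, and let $I_\ell$ be a finite set with more than $\ell$ elements. Denote by $O_\ell$ the set of pairs $(u_1,u_2)$ of $\ell$-element subsets of $I_\ell$. Consider the finite groups
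\[
\Sigma_\ell:=\{\pm1\}^{O_\ell},\qquad\Gamma_\ell:=\Sigma_\ell\rtimes\bigl(\Sym(I_\ell)\times\Sym(I_\ell)\bigr),
\]
where the first permutation acts on $u_1$ and the second on $u_2$. Let $\sigma_{u_1,u_2}\in\Sigma_\ell$ be the element whose only $-1$ is at $(u_1,u_2)$, and let $\theta_\ell\in\Sigma_\ell$ be the constant $-1$.

The group $\Gamma_\ell$ acts on the triples $(i_1,i_2,\varepsilon)\in I_\ell\times I_\ell\times\{\pm1\}^{O_\ell}$: the two permutations move $i_1$, $i_2$ and the coordinates of $\varepsilon$, and $\Sigma_\ell$ multiplies $\varepsilon$. For $a\in\{1,2\}$, the \emph{$a$-view} of such a triple consists of $i_a$ and of the restriction of $\varepsilon$ to
\[
\{(u_1,u_2)\in O_\ell:\ i_a\notin u_a\}.
\]
The other signs are \emph{hidden}. The action of $\Gamma_\ell$ passes to the set $\Omega^a_\ell$ of $a$-views.

Let $\kappa_\ell$ be \emph{twice} the joint law of the two views of a uniformly distributed triple. It is a $\Gamma_\ell$-invariant measure on $\Omega^1_\ell\times\Omega^2_\ell$, and we denote its marginals by $\kappa^1_\ell$ and $\kappa^2_\ell$. Choose a set $F^a_\ell\subset\Omega^a_\ell$ which contains exactly one view from each pair $\{y,\theta_\ell y\}$, and which contains all views whose signs have a positive sum. Then $\kappa^a_\ell(F^a_\ell)=1$.

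The next lemma is an instance of the noise stability of majority (see~\cite{BKS}).

\begin{lemma}\label{lemma:majority}
If $\#I_\ell$ is large enough, then $\kappa_\ell(F^1_\ell\times F^2_\ell)\ge1-2^{-\ell}$.
\end{lemma}

\begin{proof}
Let $M$, $M_1$ and $M_2$ be the sum of all signs and the sums of the signs in the two views, each divided by $\sqrt{\#O_\ell}$. Each view hides a proportion $\ell/\#I_\ell$ of the signs, so $\EE[(M-M_a)^2]=\ell/\#I_\ell$. When $\#I_\ell\to\infty$, $M$ converges in law to a standard Gaussian. Hence the probability that $M_1$ and $M_2$ are both positive tends to $1/2$.
\end{proof}

\subsection{Restricted products}

From now on, each $I_\ell$ is fixed as in Lemma~\ref{lemma:majority}. We set $\Lambda_n:=\Gamma_1\times\dots\times\Gamma_n$ and $\Gamma:=\bigcup_n\Lambda_n$.

We assemble the finite models by the classical restricted product construction of infinite invariant measures (see~\cite{Hill}). For $a\in\{1,2\}$ and $K\ge0$, let
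\[
Y_a^K:=\prod_{\ell\le K}\Omega^a_\ell\times\prod_{\ell>K}F^a_\ell,\qquad Y_a:=\bigcup_{K\ge0}Y_a^K.
\]
On $Y_a^K$, take the product of the measures $\kappa^a_\ell$, restricted to $F^a_\ell$ for $\ell>K$. These finite measures are consistent, and define a $\sigma$-finite measure $\nu_a$ on $Y_a$. The coordinatewise action makes $(Y_a,\nu_a)$ a $\Gamma$-space, since $\Lambda_K$ preserves $Y_a^K$ and its measure.

\begin{lemma}\label{lemma:coupling}
There is a non-zero $\Gamma$-invariant measure $\nu_{12}$ on $Y_1\times Y_2$ whose marginals are bounded by $\nu_1$ and $\nu_2$.
\end{lemma}

\begin{proof}
On $Y_1^K\times Y_2^K$, take the product of the measures $\kappa_\ell$, restricted to $F^1_\ell\times F^2_\ell$ for $\ell>K$. These restrictions have mass between $1-2^{-\ell}$ and $1$, so the product is a well defined non-zero measure. It is $\Lambda_K$-invariant. Its marginals are bounded by $\nu_1$ and $\nu_2$, since the corresponding bounds hold for each $\ell$. These measures are consistent as $K$ grows, and define $\nu_{12}$.
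\end{proof}

\subsection{Finitely many views leave a blind spot}

\begin{definition}
A $\Gamma$-space $W$ is \emph{$d$-blind} if, for every $w\in W$ and every $\ell\ge1$, there is a set $D\subset I_\ell$ with $\#D\le d$ such that
\[
\sigma_{u_1,u_2}w=w\quad\text{for all }(u_1,u_2)\in O_\ell\text{ with }D\subset u_1.
\]
\end{definition}

This property does not involve the measure. The space $Y_1$ is $1$-blind: take $D=\{i_1\}$, where $i_1$ is the index in the $\ell$-th view. A disjoint union of $d$-blind spaces is $d$-blind, and the product of a $d$-blind space with a $d'$-blind space is $(d+d')$-blind.

\begin{prop}\label{prop:nocommon}
Let $W$ be $d$-blind, let $W':=Y_2\times\NN$, and let $\eta$ be a $\Gamma$-invariant measure on $W\times W'$. If $\varphi(w)=\psi(y)$ for $\eta$-almost all $(w,y)$, and if $\int\psi(y)^2\,d\eta<\infty$, then this integral is zero.
\end{prop}

\begin{proof}
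Since $\Gamma$ is countable and $\eta$ is invariant, $\eta$-almost every $(w,y)$ satisfies $\varphi(\gamma w)=\psi(\gamma y)$ for all $\gamma\in\Gamma$. Fix such a pair, fix $\ell\ge d$, and set
\[
H:=\{\sigma\in\Gamma_\ell:\ \psi(\gamma\sigma y)=\psi(\gamma y)\text{ for all }\gamma\in\Gamma\}.
\]
This is a subgroup of $\Gamma_\ell$, and it contains the stabilizer of $y$. It also contains the stabilizer of $w$: if $\sigma w=w$, then $\psi(\gamma\sigma y)=\varphi(\gamma\sigma w)=\varphi(\gamma w)=\psi(\gamma y)$.

We show that $H$ contains $\Sigma_\ell$. Let $D$ be given by the blindness of $W$. As $\#D\le\ell$, some $\ell$-element set $u_1$ contains $D$, and then $\sigma_{u_1,u_2}\in H$ for all $u_2$. Now let $\pi\in\Sym(I_\ell)$. The element $(\pi,\Id)$ of $\Gamma_\ell$ does not change the index $i_2$ of the $\ell$-th view of $y$, and only permutes the signs of this view. So there is $\varepsilon\in\Sigma_\ell$ such that $\tau:=\varepsilon\cdot(\pi,\Id)$ fixes $y$. Since $\Sigma_\ell$ is abelian,
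\[
\sigma_{\pi u_1,u_2}=\tau\,\sigma_{u_1,u_2}\,\tau^{-1}\in H.
\]
As $\pi$ and $u_2$ vary, these elements generate $\Sigma_\ell$.

In particular, $\psi(\theta_\ell y)=\psi(y)$ $\eta$-almost everywhere, for all $\ell\ge d$. Let $K\ge d$ and $A:=W\times(Y_2^K\times\NN)$. For $\ell>K$, a point of $\theta_\ell A$ has exactly one view of index greater than $K$ outside the sets $F^2_i$, namely the $\ell$-th. So the infinitely many sets $\theta_\ell A$, $\ell>K$, are disjoint. The integral of $\psi^2$ over each of them equals its integral over $A$, which must therefore vanish. Letting $K\to\infty$ ends the proof.
\end{proof}

\section{Application to common factors}
\label{sec:results}

We set
\[
S_1:=\PS(Y_1),\qquad S_2:=\PS(Y_2).
\]

\subsection{Finite self-joinings}

\begin{prop}\label{prop:selfjoining}
Every ergodic self-joining of order $d$ of $S_1$ is a factor of $\PS(W)$ for some $d$-blind $\Gamma$-space $W$.
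\end{prop}

\begin{proof}
For $d=1$, take $W=Y_1$. Let $R$ be an ergodic self-joining of order $d+1$. By induction, the system formed by its first $d$ coordinates is a factor of some $\PS(W)$, with $W$ $d$-blind. Join $R$ and $\PS(W)$ ergodically so that the two copies of this factor coincide. Then $R$ appears as a factor of an ergodic joining of $\PS(W)$ with the last coordinate $\PS(Y_1)$. By Corollary~\ref{cor:structure}, it is a factor of $\PS(\widetilde W)$, where $\widetilde W$ is a disjoint union of copies of $W$, $Y_1$ and $W\times Y_1$. This space is $(d+1)$-blind.
\end{proof}

\subsection{Distal extensions}

We need two classical facts about ergodic systems (see~\cite{Fur77}, and~\cite{Glasner}, Chapters~9 and~10). Let $R'$ and $R''$ be two extensions of $R$, joined ergodically over $R$, and assume that $R'\to R$ is distal.
\begin{itemize}
\item[(D1)] The extension $R'\vee R''\to R''$ is distal.
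\item[(D2)] If $R''\to R$ is relatively weakly mixing, then $R'$ and $R''$ are conditionally independent given $R$.
\end{itemize}

The next argument is the one used in~\cite{JRR} to answer Lema\'nczyk's question. It rests on Roy's observation~\cite{Roy} that an ergodic suspension is relatively weakly mixing over its Poisson factors.

\begin{lemma}\label{lemma:distal}
Assume that $\PS(W)$ and $\PS(W')$ have no common factor. Then no ergodic distal extension of a factor of $\PS(W)$ has a common factor with $\PS(W')$.
\end{lemma}

\begin{proof}
We first recall why $\PS(\widetilde W)$ is relatively weakly mixing over a Poisson factor, given by a map $\pi$ on an invariant set $Z_0\subset Z(\widetilde W)$. Conditionally on this factor, its points are lifted independently to the fibers of $\pi$, and the process outside $Z_0$ is an independent Poisson process. So the relatively independent square is the suspension over the disjoint union of the relative square of $Z_0$ over $\pi$ and two copies of the complement of $Z_0$. Each of these three systems is a measure preserving extension of an invariant subset of $Z(\widetilde W)$, hence is of zero type. The relatively independent square is thus mixing.

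By (D1), it is enough to consider an ergodic distal extension $R'$ of $\PS(W)$ itself. Suppose that it has a common factor with $\PS(W')$. Take an ergodic joining in which a non-constant bounded function $\Phi$ on $R'$ is also a function of $\xi'$. By Corollary~\ref{cor:structure} and the preceding paragraph, the system generated by $(\xi,\xi')$ is relatively weakly mixing over $\xi$. By (D2), $\Phi$ is conditionally independent of itself given $\xi$, so it is a function of $\xi$. It then generates a common factor of $\PS(W)$ and $\PS(W')$, a contradiction.
\end{proof}

\subsection{The counterexample}

\begin{theo}\label{theo:main}
The automorphisms $S_1$ and $S_2$ are mixing and are not disjoint. However, for $\{a,b\}=\{1,2\}$:
\begin{enumerate}
\item $S_b$ has no common factor with any finite self-joining of $S_a$.
\item If $R$ is an ergodic finite self-joining of $S_a$, then $R^{\times\NN}$ and $S_b^{\times\NN}$ have no common factor. This remains true when either one of these two systems is replaced by any of its ergodic distal extensions.
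\end{enumerate}
\end{theo}

\begin{proof}
Both systems are mixing by Lemma~\ref{lemma:mixing}. By Lemma~\ref{lemma:coupling}, the measure $m_{\nu_{12}}$ on $\Delta_0$ is a non-zero sub-joining of $Z(Y_1)$ and $Z(Y_2)$. By~\eqref{eq:poissonjoining}, the associated Poisson joining has $\Psi\not\equiv1$, so it is not the product measure.

The constructions of Section~\ref{sec:hiding} are symmetric in the indices $1$ and $2$, so we may assume $a=1$ and $b=2$. Let $R$ be an ergodic self-joining of order $d$ of $S_1$. By Proposition~\ref{prop:selfjoining}, $R^{\times\NN}$ is a factor of $\PS(W\times\NN)$, where $W\times\NN$ is $d$-blind. By Propositions~\ref{prop:detect} and~\ref{prop:nocommon}, this suspension has no common factor with $\PS(Y_2\times\NN)=S_2^{\times\NN}$. Applying Lemma~\ref{lemma:distal} to these two suspensions, in both orders, we get~(2).

Finally, suppose that a non-trivial factor of $S_2$ is also a factor of a finite self-joining of $S_1$. This factor is ergodic, so it is a factor of almost every ergodic component of the self-joining. Since $S_1$ is ergodic, almost every component is itself a self-joining of $S_1$. This contradicts~(2), and proves~(1).
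\end{proof}

\section{Conclusion}

Theorem~\ref{theo:main} shows that the self-joining in the theorem of Lema\'nczyk, Parreau and Thouvenot cannot be taken finite, even if one is free to choose which of the two systems to copy. A weaker statement is not decided here: if two ergodic automorphisms are not disjoint, must some finite self-joining of the first have a common factor with some finite self-joining of the second? Proposition~\ref{prop:nocommon} does not extend to this situation, because it uses the symmetries of a single $2$-view, and a pair of $2$-views need not have them. We also do not know whether the two automorphisms in Theorem~\ref{theo:main} can be chosen prime.

\end{document}
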